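\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\a}{\alpha}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\keywords{Fractional integral, Laguerre expansions, vector-valued inequalities, heat semigroup, modified Bessel functions}
\subjclass[2020]{Primary: 42C10. Secondary: 47G40, 26A33, 33C10}

\begin{document}

\title[Fractional integrals for Laguerre expansions]{A short proof of the vector-valued inequalities\\ for fractional integrals of Laguerre expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the vector-valued $L^p-L^q$ inequalities of Ciaurri and Roncal for negative powers of Laguerre operators. A comparison of Bessel functions shows that every operator in the sequence is dominated by the first one. For expansions of convolution type, we then obtain the exact range of exponents, necessity included, from the size of the heat kernel and its action on Gaussians. The argument works in any dimension. For expansions of Hermite type, the weighted inequality is reduced directly to classical Euclidean ones.
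\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main results of \'O. Ciaurri and L. Roncal in \cite{CiRo}. These are inequalities
\[
\Big\|\Big(\sum_{j=0}^\infty |U_jf_j|^r\Big)^{1/r}\Big\|_{L^q}\le C\Big\|\Big(\sum_{j=0}^\infty |f_j|^r\Big)^{1/r}\Big\|_{L^p},
\]
in which $U_j$ is a negative power, with exponent $-\s$, of a Laguerre operator whose order $\a+aj$ grows with $j$. There is a weighted theorem for expansions of Hermite type, and a more difficult one, giving all the admissible pairs $(p,q)$, for expansions of convolution type.

Let us recall the background. The Euclidean models are the Hardy--Littlewood--Sobolev inequality and its weighted form, due to E. M. Stein and G. Weiss \cite{StWe}. The harmonic oscillator was treated by B. Bongioanni and J. L. Torrea \cite{BoTo}. A. Nowak and K. Stempak \cite{NoSt} carried the scalar inequalities over to Laguerre expansions, using transference and a convexity principle for those of convolution type. In \cite{NoSt-2} they found two-sided bounds for the one-dimensional potential kernel and deduced the exact scalar range of exponents.

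In the convolution setting, the proof in \cite{CiRo} starts from Schl\"afli's integral and follows the dependence on $j$ through estimates of the potential kernels, separately for $\s<1/2$, $\s=1/2$ and $\s>1/2$. Five boundary inequalities are then established, with the help of Hardy's inequalities and local fractional integrals. The term $j=0$ and the necessity of the conditions are taken from \cite{NoSt-2}.

Our proof has two steps. First, the order enters the relevant heat kernels only through the modified Bessel function, and $I_{\a+aj}\le I_\a$. Hence $|U_jf|\le U_0|f|$, and the vector-valued inequality is equivalent to the scalar one, with the same constant. At this point one could quote \cite{NoSt,NoSt-2}, but most of the work would then lie in those papers. The second step is therefore a direct proof of the scalar results. In the convolution setting, one formula for the heat evolution of a Gaussian provides both the $L^p-L^q$ bounds of the semigroup and the counterexample for $q<p$. The singularity of the potential kernel on the diagonal never has to be examined, so there are no cases in $\s$. Besides the formula for the heat kernel and the basic properties of $I_\a$, this proof uses only the interpolation theorems of Riesz--Thorin and Marcinkiewicz. It is the same in every dimension, whereas the corresponding theorem of \cite{CiRo} is one-dimensional.

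Several of the ingredients are known. The comparison of Bessel functions goes back to R. P. Soni \cite{Soni}, J. A. Cochran \cite{Cochran} and A. L. Jones \cite{Jones}; we prove it by the usual Wronskian argument. Heat kernels of Hermite type of different orders are compared in \cite[Section 3]{NoSt}. For $\a=d/2-1$, with $d\ge2$ an integer, and $a=1$, the domination by the first semigroup was obtained from the Funk--Hecke formula by R. Lakshmi Lavanya and S. Thangavelu \cite[Section 3]{LaTh}, who also used it to prove vector-valued inequalities. The action of the Laguerre semigroups on constants is exploited in \cite{NoSt-c}, and bounds like those of Proposition \ref{prop:heat} appear for the harmonic oscillator in \cite{BMNTT}. On the critical segment of exponents we use the standard splitting of the time integral from N. Th. Varopoulos' theory \cite{Var}, modelled on \cite[Chapter V]{Stein}.

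Section \ref{sec:main} contains the definitions and the statements, and Section \ref{sec:app} recalls the application to the harmonic oscillator. The two theorems are proved in Sections \ref{sec:Her} and \ref{sec:conv}. Two short computations are left for Section \ref{sec:tech}.

\section{Definitions and main results}\label{sec:main}

Fix $n\ge1$ and $\a\in[-1/2,\infty)^n$. On $\R^n_+=(0,\infty)^n$ put
\[
d\mu_\a(x)=\prod_{i=1}^n x_i^{2\a_i+1}\,dx,\qquad D=\sum_{i=1}^n(\a_i+1).
\]
In polar coordinates, the radial part of $\mu_\a$ is $\rho^{2D-1}\,d\rho$. For $k\in\N^n$, the Laguerre functions of convolution type and of Hermite type are
\[
\psi_k^\a(x)=\prod_{i=1}^n\Big(\frac{2\,k_i!}{\Gamma(k_i+\a_i+1)}\Big)^{1/2}L_{k_i}^{\a_i}(x_i^2)e^{-x_i^2/2},
\qquad
\varphi_k^\a(x)=\psi_k^\a(x)\prod_{i=1}^nx_i^{\a_i+1/2},
\]
where $L_{k_i}^{\a_i}$ are the Laguerre polynomials. They form orthonormal bases of $L^2(d\mu_\a)$ and $L^2(dx)$, respectively, and they are eigenfunctions of
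\[
L_\a=-\Delta+|x|^2-\sum_{i=1}^n\frac{2\a_i+1}{x_i}\frac{\partial}{\partial x_i}
\qquad\text{and}\qquad
L_\a^H=-\Delta+|x|^2+\sum_{i=1}^n\frac{\a_i^2-1/4}{x_i^2},
\]
with eigenvalue $4(k_1+\dots+k_n)+2D$ in both cases. Throughout the paper we abbreviate
\[
S=\sinh 2t,\qquad \tau=\tanh 2t,\qquad t>0,
\]
so that $\tau\le 2t\le S$. By the Hille--Hardy formula \cite[(4.17.6)]{Lebedev}, the kernel of $T_t=e^{-tL_\a}$ with respect to $d\mu_\a$, and that of $e^{-tL_\a^H}$ with respect to $dx$, are
\begin{align}
G_{\a,t}(x,y)&=S^{-n}\exp\Big(-\frac{|x|^2+|y|^2}{2\tau}\Big)\prod_{i=1}^n(x_iy_i)^{-\a_i}I_{\a_i}\Big(\frac{x_iy_i}{S}\Big),\label{eq:G}\\
G^H_{\a,t}(x,y)&=S^{-n}\exp\Big(-\frac{|x|^2+|y|^2}{2\tau}\Big)\prod_{i=1}^n(x_iy_i)^{1/2}I_{\a_i}\Big(\frac{x_iy_i}{S}\Big).\label{eq:GH}
\end{align}
The modified Bessel function $I_\nu$, $\nu\ge-1/2$, solves $(zI_\nu')'=(z+\nu^2/z)I_\nu$ on $(0,\infty)$, and
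\begin{equation}\label{eq:I}
I_\nu(z)=\sum_{k=0}^\infty\frac{(z/2)^{2k+\nu}}{k!\,\Gamma(k+\nu+1)},\qquad
\lim_{z\to\infty}\sqrt{2\pi z}\,e^{-z}I_\nu(z)=1,
\end{equation}
see \cite[Chapter 5]{Lebedev}. In particular,
\begin{equation}\label{eq:Isize}
0<c_\nu\le z^{-\nu}I_\nu(z)\le C_\nu e^z,\qquad z^{1/2}I_\nu(z)\le C_\nu e^z,\qquad z>0.
\end{equation}

For $\s>0$ the fractional integral is
\begin{equation}\label{eq:pot}
(L_\a)^{-\s}f(x)=\frac1{\Gamma(\s)}\int_0^\infty\int_{\R^n_+}G_{\a,t}(x,y)f(y)\,d\mu_\a(y)\,t^{\s-1}\,dt,
\end{equation}
and $(L^H_\a)^{-\s}$ is defined in the same way with $G^H_{\a,t}$ and $dy$. On $L^2$ these are the negative powers given by the spectral series, since the semigroups have norm $e^{-2Dt}$ there and $\int_0^\infty e^{-t\lambda}t^{\s-1}\,dt=\Gamma(\s)\lambda^{-\s}$. As the kernels are positive, the bounds below also show that the integrals converge absolutely almost everywhere.

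We write $\a+aj=(\a_1+aj,\dots,\a_n+aj)$, and sums are replaced by suprema when $r=\infty$. The first result is \cite[Theorem 2.1]{CiRo}.

\begin{thm}\label{th:Her}
Let $\a\in[-1/2,\infty)^n$, $a\ge1$, $\s>0$, $1<p\le q<\infty$ and $1\le r\le\infty$. Let $A<n/p'$, $B<n/q$ and $A+B\ge0$. If $\s<n/2$, suppose also that $\frac1q\ge\frac1p-\frac{2\s-A-B}{n}$. Then
\[
\Big\|\Big(\sum_{j=0}^\infty|(L^H_{\a+aj})^{-\s}f_j|^r\Big)^{1/r}\Big\|_{L^q(\R^n_+,|x|^{-Bq}dx)}
\le C\Big\|\Big(\sum_{j=0}^\infty|f_j|^r\Big)^{1/r}\Big\|_{L^p(\R^n_+,|x|^{Ap}dx)}
\]
for all $f_j\in L^p(\R^n_+,|x|^{Ap}dx)$.
\end{thm}

The second result is \cite[Theorem 2.3]{CiRo} when $n=1$, in which case $D=\a+1$.

\begin{thm}\label{th:conv}
Let $\a\in[-1/2,\infty)^n$, $a\ge1$, $0<\s<D$ and $1\le p,q,r\le\infty$, and put $u_j(x)=(x_1\cdots x_n)^{aj}$. There is a constant $C$ such that
\begin{equation}\label{eq:main}
\Big\|\Big(\sum_{j=0}^\infty|u_j(L_{\a+aj})^{-\s}(u_j^{-1}f_j)|^r\Big)^{1/r}\Big\|_{L^q(d\mu_\a)}
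\le C\Big\|\Big(\sum_{j=0}^\infty|f_j|^r\Big)^{1/r}\Big\|_{L^p(d\mu_\a)}
\end{equation}
for all $f_j\in L^p(d\mu_\a)$ if and only if
\begin{equation}\label{eq:range}
\frac1p-\frac\s D\le\frac1q<\frac1p+\frac\s D
\qquad\text{and}\qquad
(p,q)\notin\Big\{\Big(1,\frac{D}{D-\s}\Big),\Big(\frac D\s,\infty\Big)\Big\}.
\end{equation}
\end{thm}

\begin{rem}\label{rem:seq}
Positive constants $c$ and $C$ may depend on $\a$, $\s$ and the fixed exponents $p,q,A,B$, but never on $a$ or $r$. The only property of the shifts $aj$ that we use is that each of them is either $0$ or at least $1$. They may thus be replaced by any numbers of this kind, with repetitions allowed, and chosen separately in each coordinate (with the corresponding change in $u_j$). This includes the variants in \cite[Remarks 2.2 and 2.4]{CiRo}.
\end{rem}

\section{An application of Theorem \ref{th:conv}}\label{sec:app}

We recall from \cite[Section 3]{CiRo} how \eqref{eq:main} arises. Let $H=-\Delta+|x|^2$ on $\R^d$, $d\ge2$, and take $n=1$ and $\a=d/2-1$ above. Let $\{Y_{j,\ell}\}$ be an orthonormal basis of spherical harmonics, $j$ being the degree. If $f(\rho\omega)=\sum_{j,\ell}f_{j,\ell}(\rho)Y_{j,\ell}(\omega)$ belongs to $L^2(\R^d)$, then
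\[
H^{-\s}f(\rho\omega)=\sum_{j,\ell}\rho^j(L_{\a+j})^{-\s}\big((\cdot)^{-j}f_{j,\ell}\big)(\rho)\,Y_{j,\ell}(\omega),
\]
because $\rho^j\psi_k^{\a+j}(\rho)Y_{j,\ell}(\omega)$ is an eigenfunction of $H$ with eigenvalue $4k+2j+d$. The mixed norm $\|f\|_{L^{p,2}}$ is the norm of $(\sum_{j,\ell}|f_{j,\ell}|^2)^{1/2}$ in $L^p(d\mu_\a)$. Theorem \ref{th:conv} and Remark \ref{rem:seq} therefore recover the mixed norm result of \cite{CiRo}: for $0<\s<d/2$, the inequality $\|H^{-\s}f\|_{L^{q,2}}\le C\|f\|_{L^{p,2}}$ holds exactly when \eqref{eq:range} does, with $D=d/2$.

\section{Proof of Theorem \ref{th:Her}}\label{sec:Her}

In both theorems, the index $j$ is removed by the following lemma, proved in Section \ref{sec:tech}.

\begin{lem}\label{lem:Bessel}
If $\kappa\ge-1/2$ and $\nu\ge\kappa+1$, then $I_\nu(z)\le I_\kappa(z)$ for all $z>0$.
\end{lem}

We combine it with Minkowski's integral inequality in $\ell^r$: if the integral operators $U_j$ have kernels $0\le K_j\le K_0$ with respect to a common measure, then, pointwise,
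\begin{equation}\label{eq:Mink}
\Big(\sum_j|U_jf_j|^r\Big)^{1/r}\le\Big(\sum_j(U_0|f_j|)^r\Big)^{1/r}\le U_0\Big[\Big(\sum_j|f_j|^r\Big)^{1/r}\Big].
\end{equation}

For Theorem \ref{th:Her} we also need two classical Euclidean facts. The Stein--Weiss inequality \cite{StWe} says that convolution with $|x|^{\gamma-n}$, $0<\gamma<n$, is bounded from $L^p(\R^n,|x|^{Ap}dx)$ to $L^q(\R^n,|x|^{-Bq}dx)$ if $1<p\le q<\infty$, $A<n/p'$, $B<n/q$, $A+B\ge0$ and
\begin{equation}\label{eq:gamma}
\gamma=\frac np-\frac nq+A+B.
\end{equation}
The Hardy--Littlewood maximal operator $M$ dominates convolution with $W_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$, and it is bounded on $L^p(\R^n,|x|^{Ap}dx)$ if $1<p<\infty$ and $-n/p<A<n/p'$; see \cite[Chapters 2 and 7]{Duo}.

\begin{proof}[Proof of Theorem \ref{th:Her}]
By \eqref{eq:GH} and Lemma \ref{lem:Bessel}, $G^H_{\a+aj,t}\le G^H_{\a,t}$. In view of \eqref{eq:Mink}, it is enough to bound $(L_\a^H)^{-\s}f$ for a single $f\ge0$, which we extend by zero to $\R^n$. For $x,y\in\R^n_+$,
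\begin{equation}\label{eq:exp}
\frac{|x|^2+|y|^2}{2\tau}-\frac{x\cdot y}{S}\ge\frac{|x-y|^2}{2\tau}\ge\frac{|x-y|^2}{4t}.
\end{equation}
So \eqref{eq:Isize} gives $G^H_{\a,t}(x,y)\le CS^{-n/2}e^{-|x-y|^2/(4t)}$, and
\[
(L_\a^H)^{-\s}f\le C\int_0^\infty m(t)\,W_t*f\,\frac{dt}t,\qquad m(t)=t^\s\Big(\frac{t}{\sinh2t}\Big)^{n/2}.
\]
Define $\gamma$ by \eqref{eq:gamma}. The hypotheses imply $0\le\gamma<n$ and $\gamma\le2\s$. If $\gamma>0$, we use $m(t)\le Ct^{\gamma/2}$ and $\int_0^\infty t^{\gamma/2-1}W_t(x)\,dt=c|x|^{\gamma-n}$, and apply the Stein--Weiss inequality. If $\gamma=0$, then $p=q$, $B=-A$ and $-n/p<A<n/p'$. Since $\int_0^\infty m(t)\,dt/t<\infty$, we have $(L_\a^H)^{-\s}f\le CMf$, and we conclude by the bound for $M$, as in the corresponding case of \cite[Theorem 2.5]{NoSt}.
\end{proof}

\section{Proof of Theorem \ref{th:conv}}\label{sec:conv}

All norms in this section are taken with respect to $\mu_\a$. Since $d\mu_{\a+aj}=u_j^2\,d\mu_\a$, the kernel of $f\mapsto u_je^{-tL_{\a+aj}}(u_j^{-1}f)$ with respect to $\mu_\a$ is
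\[
u_j(x)u_j(y)G_{\a+aj,t}(x,y)=S^{-n}\exp\Big(-\frac{|x|^2+|y|^2}{2\tau}\Big)\prod_{i=1}^n(x_iy_i)^{-\a_i}I_{\a_i+aj}\Big(\frac{x_iy_i}{S}\Big).
\]
By Lemma \ref{lem:Bessel} this is at most $G_{\a,t}(x,y)$. Integrating in $t$ and using \eqref{eq:Mink}, we see that \eqref{eq:main} follows from
\begin{equation}\label{eq:scalar}
\|(L_\a)^{-\s}f\|_q\le C\|f\|_p,
\end{equation}
with the same constant. Conversely, \eqref{eq:scalar} is the case of \eqref{eq:main} in which $f_j=0$ for $j\ge1$. It remains to prove that \eqref{eq:scalar} is equivalent to \eqref{eq:range}. We use the following formula, also verified in Section \ref{sec:tech}.

\begin{lem}\label{lem:Gauss}
For $\lambda\ge0$ and $t>0$,
\[
T_t\big(e^{-\lambda|\cdot|^2}\big)(x)=(\cosh2t)^{-D}(1+2\lambda\tau)^{-D}\exp\Big(-\frac{\lambda+\tau/2}{1+2\lambda\tau}\,|x|^2\Big).
\]
\end{lem}

\begin{prop}\label{prop:heat}
Let $1\le p,q\le\infty$ and $\delta=|1/p-1/q|$. Then, for $t>0$,
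\[
\|T_t\|_{p\to q}\le C(\cosh2t)^{-D(1-\delta)}(\sinh2t)^{-D\delta}\le Ct^{-D\delta}.
\]
\end{prop}

\begin{proof}
Lemma \ref{lem:Gauss} with $\lambda=0$ reads $T_t1(x)=(\cosh2t)^{-D}e^{-\tau|x|^2/2}$. The kernel is positive and symmetric, so
\[
\|T_t\|_{1\to1}=\|T_t\|_{\infty\to\infty}=\|T_t1\|_\infty=(\cosh2t)^{-D},\qquad
\|T_t\|_{\infty\to1}=\|T_t1\|_1=CS^{-D}.
\]
By \eqref{eq:G}, \eqref{eq:Isize} and \eqref{eq:exp} we also have $\|T_t\|_{1\to\infty}\le\sup G_{\a,t}\le CS^{-D}$. The point $(1/p,1/q)$ is a convex combination of $(0,0)$, $(1,1)$ and one of the other two corners of the unit square, the last one having weight $\delta$. The Riesz--Thorin theorem gives the result.
\end{proof}

\begin{proof}[Proof of the sufficiency of \eqref{eq:range}]
Let $\delta=|1/p-1/q|$. If $\delta<\s/D$, then $\int_0^\infty\|T_t\|_{p\to q}\,t^{\s-1}\,dt$ is finite: by Proposition \ref{prop:heat} the integrand is $O(t^{\s-D\delta-1})$ at zero and decays exponentially at infinity. Thus \eqref{eq:scalar} follows from Minkowski's inequality.

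The remaining pairs form the open segment $1/q=1/p-\s/D$, $1<p<D/\s$. Take such a pair, $f\ge0$ with $\|f\|_p=1$, and $R>0$. Write $(L_\a)^{-\s}f=F_1+F_2$, where $F_1$ and $F_2$ are the contributions of $t<R$ and $t>R$ to \eqref{eq:pot}. By Proposition \ref{prop:heat},
\[
\|F_1\|_p\le CR^\s,\qquad \|F_2\|_\infty\le C\int_R^\infty t^{\s-D/p-1}\,dt=C_1R^{-D/q}.
\]
Given $\eta>0$, choose $R$ so that $C_1R^{-D/q}=\eta$. Then
\[
\mu_\a\{(L_\a)^{-\s}f>2\eta\}\le\mu_\a\{F_1>\eta\}\le C(R^\s/\eta)^p=C'\eta^{-p(1+\s q/D)}=C'\eta^{-q}.
\]
So $(L_\a)^{-\s}$ is of weak type $(p,q)$ at every point of the segment. As the segment is open and $p<q$ on it, the Marcinkiewicz theorem \cite[Appendix B]{Stein} gives the strong type at every point.
\end{proof}

\begin{proof}[Proof of the necessity of \eqref{eq:range}]
Assume \eqref{eq:scalar}. We test it near the origin and near infinity.

If $|y|<|x|<1$ and $|x|^2<t<2|x|^2$, then $S$ and $\tau$ are comparable to $|x|^2$, and \eqref{eq:G} and \eqref{eq:Isize} give $G_{\a,t}(x,y)\ge c|x|^{-2D}$. Hence, for $f=\chi_{\{|y|<\e\}}$ and $0<\e<1/2$, we have $(L_\a)^{-\s}f(x)\ge c\,\e^{2D}|x|^{2\s-2D}$ when $\e<|x|<1$. Therefore
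\[
\e^{2D}\big\||x|^{2\s-2D}\chi_{\{\e<|x|<1\}}\big\|_q\le C\e^{2D/p}.
\]
Keeping only the region $\e<|x|<2\e$ we get $\e^{2\s+2D/q}\le C\e^{2D/p}$, and so $1/q\ge1/p-\s/D$. For $(p,q)=(1,D/(D-\s))$ the displayed inequality says that $\log(1/\e)$ is bounded, which is false. The pair $(D/\s,\infty)$ is then excluded by duality, the kernel being symmetric.

Next, Lemma \ref{lem:Gauss} and the inequalities $\cosh2t\le e^{2t}$, $1\le1+2\lambda\tau\le e^{2\lambda}$ and $\tau\le2t$ give
\[
T_t\big(e^{-\lambda|\cdot|^2}\big)(x)\ge e^{-(t+\lambda)(2D+|x|^2)}.
\]
Let $h_\beta(x)=(1+|x|^2)^{-\beta}$, $\beta>0$. Multiplying by $t^{\s-1}\lambda^{\beta-1}e^{-\lambda}/(\Gamma(\s)\Gamma(\beta))$ and integrating over $t,\lambda>0$, we obtain
\[
(L_\a)^{-\s}h_\beta(x)\ge(2D+|x|^2)^{-\s}(1+2D+|x|^2)^{-\beta}\ge(1+2D)^{-\s-\beta}h_{\s+\beta}(x).
\]
By polar coordinates, $\|h_{D/p+\e}\|_p$ is comparable to $\e^{-1/p}$ for $0<\e<1$, also when $p=\infty$, and likewise for $q$. Suppose that $1/q\ge1/p+\s/D$. Taking $\beta=D/p+\e$, we have $h_{\s+\beta}\ge h_{D/q+\e}$, and \eqref{eq:scalar} yields $\e^{-1/q}\le C\e^{-1/p}$. This fails as $\e\to0$, because $1/q>1/p$. The proof of Theorem \ref{th:conv} is complete.
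\end{proof}

\section{Proofs of technical results}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:Bessel}]
Let $w=z(I_\nu'I_\kappa-I_\nu I_\kappa')$. Since $\nu\ge\kappa+1\ge|\kappa|$, Bessel's equation gives
\[
w'=(\nu^2-\kappa^2)I_\nu I_\kappa/z\ge0.
\]
By the series in \eqref{eq:I}, $w/(I_\nu I_\kappa)\to\nu-\kappa>0$ as $z\to0^+$. Thus $w$ is positive near zero, and hence on $(0,\infty)$. This means that $I_\nu/I_\kappa$ is increasing, and by \eqref{eq:I} its limit at infinity is $1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Gauss}]
Both sides are products over the coordinates, so we may take $n=1$ and $D=\a+1$. For $b>0$ we have $\int_0^\infty y^{2k}e^{-by^2/2}\,d\mu_\a(y)=2^{k+\a}\Gamma(k+\a+1)b^{-k-D}$. Integrating the positive series in \eqref{eq:I} term by term, we get Weber's classical formula
\[
\int_0^\infty(vy)^{-\a}I_\a(vy)e^{-by^2/2}\,d\mu_\a(y)=b^{-D}\sum_{k=0}^\infty\frac{v^{2k}}{k!\,(2b)^k}=b^{-D}e^{v^2/(2b)},\qquad v>0.
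\]
With $v=x/S$ and $b=(1+2\lambda\tau)/\tau$, this and \eqref{eq:G} give
\[
T_t\big(e^{-\lambda|\cdot|^2}\big)(x)=(Sb)^{-D}\exp\Big(-\Big(\frac1{2\tau}-\frac1{2bS^2}\Big)x^2\Big).
\]
Finally, $Sb=(1+2\lambda\tau)\cosh2t$ and, since $S^{-2}=(1-\tau^2)/\tau^2$,
\[
\frac1{2\tau}-\frac1{2bS^2}=\frac1{2\tau}\Big(1-\frac{1-\tau^2}{1+2\lambda\tau}\Big)=\frac{\lambda+\tau/2}{1+2\lambda\tau}.\qedhere
\]
\end{proof}

\end{document}
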